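\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ind}{\mathbf 1}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calX}{\mathcal X}
\newcommand{\calG}{\mathcal G}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pv}[2]{\|#1\|_{(#2)}}
\newcommand{\weakto}{\Rightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Functional limit theorems for Karlin stable processes]{Sharp functional limit theorems for Karlin stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
The aggregated model of Shen, Wang and Zhang is shown to converge to the Karlin stable process in the Skorokhod $J_1$ topology, for every stability index $\alpha\in(0,2]$ and memory parameter $\beta\in(0,1)$. Their growth condition on the number of copies is shown to be necessary. The $p$-variations converge too, and the limit has finite $p$-variation exactly when $p>\alpha/\beta$. The $J_1$ convergence extends to weights in any stable domain of attraction, without symmetry. The same method settles the tightness question for the randomized Karlin urn model. For the point processes of extremes, the exact upper threshold on the number of copies is found.
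\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Karlin stable processes}
Let $N$ be a standard Poisson process and $\chi(t):=\ind_{\{N(t)\text{ odd}\}}$. For $\alpha\in(0,2]$ and $\beta\in(0,1)$, the Karlin stable process $\zeta_{\alpha,\beta}$ is determined by
\begin{equation}\label{eq:zeta}
\esp\exp\Big(i\sum_{j=1}^d\theta_j\zeta_{\alpha,\beta}(t_j)\Big)=\exp\Big(-c_\beta\int_0^\infty\esp\Psi\Big(\sum_{j=1}^d\theta_j\chi(ut_j)\Big)u^{-\beta-1}du\Big),\qquad c_\beta:=\frac\beta{\Gamma(1-\beta)}.
\end{equation}
Here $\Psi(\theta):=|\theta|^\alpha/\mathsf C_\alpha$, with $\mathsf C_2:=2$ and $\mathsf C_\alpha^{-1}:=\int_0^\infty x^{-\alpha}\sin x\,dx$ for $\alpha<2$. The process is symmetric $\alpha$-stable and $(\beta/\alpha)$-self-similar, and has stationary increments \cite{DSW}. For $\alpha=2$ it is a multiple of a fractional Brownian motion.

Two discrete models are known to scale to $\zeta_{\alpha,\beta}$. The first is a randomization of Karlin's infinite urn scheme \cite{Karlin}. Its convergence in $D([0,1])$ was proved by Durieu and Wang \cite{DW} for Rademacher weights, and by Durieu, Samorodnitsky and Wang \cite{DSW} for $\alpha<1$. For $\alpha\in[1,2)$, \cite{DSW} gives convergence of finite-dimensional distributions. The second is the aggregated model of Shen, Wang and Zhang \cite{SWZ}, which generalizes a construction of fractional Brownian motion by Enriquez \cite{Enriquez}. Apart from Enriquez's special case, only convergence of finite-dimensional distributions was proved for it \cite[Theorem 1.1]{SWZ}.

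Tightness for both models is left open in \cite[Remark 1.3 and Section 4.3]{SWZ}, as is the existence of a c\`adl\`ag version of $\zeta_{\alpha,\beta}$ for $\alpha\in[1,2)$. We are not aware of a later solution. This paper answers all three questions affirmatively.

\subsection{The aggregated model}
Let $q$ be a random variable in $(0,1)$ and let $\calX$ be a real random variable independent of $q$. Given $(\calX,q)$, let $\eta_1,\eta_2,\dots$ be i.i.d.\ Bernoulli with parameter $q$, and put $\tau_k:=\eta_1+\dots+\eta_k$. Take independent copies of these variables, marked by a first index $i$. For $\alpha'>0$ and integers $m_n\to\infty$, the process of \cite{SWZ} is
\[
\widehat S_n(t):=\sum_{i=1}^{m_n}\frac{\calX_i}{q_i^{1/\alpha'}}\ind_{\{\tau_{i,\floor{nt}}\text{ odd}\}},\qquad t\in[0,1].
\]
We assume throughout that, for some $\rho<1$ and some $L$ slowly varying at infinity,
\begin{equation}\label{eq:q}
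\proba(q\le x)=\frac{x^{1-\rho}L(1/x)}{1-\rho},\qquad x\in(0,1].
\end{equation}
Except in Theorem \ref{thm:PP}, the assumption on $\calX$ is that
\begin{equation}\label{eq:T}
T(x):=\begin{cases}\proba(|\calX|>x),&\alpha\in(0,2),\\ x^{-2}\,\esp(\calX^2;|\calX|\le x),&\alpha=2,\end{cases}
\qquad\text{is regularly varying at infinity with index }-\alpha.
\end{equation}
For symmetric $\calX$, this describes the whole domain of attraction of the symmetric $\alpha$-stable law. The parameters are always subject to
\begin{equation}\label{eq:beta}
\beta:=\gamma+\rho-1\in(0,1),\qquad\gamma:=\alpha/\alpha'.
\end{equation}
The growth of $m_n$ is measured by
\[
\lambda_n:=\frac{m_nL(n)}{n^{1-\rho}}=(1-\rho)m_n\proba(q\le1/n).
\]
When $\lambda_n\to\infty$, we choose $b_n\ge1$ with $b_n\to\infty$, and define $a_n$ and $W=W^{(n)}$, by
\begin{equation}\label{eq:an}
\lambda_nT(b_n)\to c_\beta,\qquad a_n:=n^{1/\alpha'}b_n,\qquad W:=\frac{\calX}{a_nq^{1/\alpha'}}.
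\end{equation}
The setting of \cite{SWZ} is the special case where $q$ has a regularly varying density, $\calX$ is symmetric and $T(x)\sim C_\calX x^{-\alpha}$. One may then take $a_n^\alpha=C_\calX n^\beta m_nL(n)/c_\beta$, as is done there.

\subsection{Main results}
The space $D=D([0,1])$ carries the $J_1$ topology. For $p>0$, the $p$-variation of $x\in D$ is
\[
\pv xp:=\sup_{0\le t_0<\dots<t_d\le1}\Big(\sum_{j=1}^d|x(t_j)-x(t_{j-1})|^p\Big)^{1/p}\in[0,\infty].
\]

\begin{Thm}\label{thm:main}
Assume \eqref{eq:q}--\eqref{eq:beta}, with $\alpha\in(0,2]$ and $\calX$ symmetric.
\begin{enumerate}[(i)]
\item The process $\zeta_{\alpha,\beta}$ has a c\`adl\`ag version. Almost surely, $\pv{\zeta_{\alpha,\beta}}p$ is finite for $p>\alpha/\beta$ and infinite for $p\le\alpha/\beta$.
\item If $\lambda_n\to\infty$, then for every $p>0$,
\[
\Big(\frac{\widehat S_n}{a_n},\frac{\pv{\widehat S_n}p}{a_n}\Big)\weakto\big(\zeta_{\alpha,\beta},\pv{\zeta_{\alpha,\beta}}p\big)\qquad\text{in }D\times[0,\infty].
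\]
\item Conversely, if $\widehat S_n(1)/a_n'\weakto\zeta_{\alpha,\beta}(1)$ for some constants $a_n'>0$, then $\lambda_n\to\infty$.
\end{enumerate}
\end{Thm}

Part (iii) is a consequence of the following description of the other regimes. Write $\phi(\theta):=\esp e^{i\theta\calX}$ and
\[
\alpha_0:=\alpha'(1-\rho)=\alpha-\alpha'\beta<\alpha,\qquad C_0:=\int_0^\infty\big(1-\phi(u^{-1/\alpha'})\big)u^{-\rho}du.
\]

\begin{Thm}\label{thm:regimes}
Keep the assumptions of Theorem \ref{thm:main}. Then $C_0\in(0,\infty)$, and the following hold.
\begin{enumerate}[(i)]
\item If $\lambda_n\to\lambda\in(0,\infty)$, then $\widehat S_n/n^{1/\alpha'}\weakto Z_\lambda$ in $D$, where
\[
\esp\exp\Big(i\sum_j\theta_jZ_\lambda(t_j)\Big)=\exp\Big(-\lambda\int_0^\infty\esp\Big[1-\phi\Big(u^{-1/\alpha'}\sum_j\theta_j\chi(ut_j)\Big)\Big]u^{-\rho}du\Big).
\]
\item If $\lambda_n\to0$, choose $k_n$ with $(1-\rho)m_n\proba(q\le1/k_n)\to1$. Then $\widehat S_n/k_n^{1/\alpha'}$ is not tight in $D$. Its finite-dimensional distributions on $(0,1]$ converge to those of a process $Z_0$ with
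\[
\esp\exp\Big(i\sum_j\theta_jZ_0(t_j)\Big)=\exp\Big(-C_0\,\esp\Big|\sum_j\theta_jB_j\Big|^{\alpha_0}\Big)
\]
for distinct $t_j$, where the $B_j$ are i.i.d.\ Bernoulli with parameter $1/2$.
\end{enumerate}
\end{Thm}

Symmetry can be dropped at the price of a centering. For $\alpha<2$, assume the usual balance condition $\proba(\calX>x)/T(x)\to\mathfrak p\in[0,1]$. Let $\nu_\alpha$ be the measure with $\nu_\alpha(x,\infty)=\mathfrak px^{-\alpha}$ and $\nu_\alpha(-\infty,-x)=(1-\mathfrak p)x^{-\alpha}$ for $x>0$, and set
\begin{equation}\label{eq:Psi}
\Psi(\theta):=\int\big(1-e^{i\theta w}+i\theta w\ind_{\{|w|\le1\}}\big)\nu_\alpha(dw).
\end{equation}
For $\mathfrak p=1/2$ this is again $|\theta|^\alpha/\mathsf C_\alpha$. For $\alpha=2$ we keep $\Psi(\theta)=\theta^2/2$.

\begin{Thm}\label{thm:skew}
Assume \eqref{eq:q}--\eqref{eq:beta}, the balance condition if $\alpha<2$, and $\lambda_n\to\infty$. Put $c_n(t):=m_n\esp(W;|W|\le1,\tau_{\floor{nt}}\text{ odd})$. Then $\widehat S_n/a_n-c_n$ converges weakly in $D$ to the $\alpha$-stable process defined by \eqref{eq:zeta} with this $\Psi$.
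\end{Thm}

We turn to the urn model. Let $Y_1,Y_2,\dots$ be i.i.d.\ with $\proba(Y_1=k)=p_k$, where $p_k$ is nonincreasing in $k\in\N$. Assume that $\Lambda(x):=\#\{k:p_k\ge1/x\}$ is regularly varying with index $\beta\in(0,1)$. With i.i.d.\ copies $\calX_k$ of $\calX$, independent of the $Y_j$, set
\[
U_n(t):=\sum_{k\ge1}\calX_k\ind_{\{\#\{j\le nt:\,Y_j=k\}\text{ odd}\}}.
\]

\begin{Thm}\label{thm:urn}
Let $\calX$ be symmetric and satisfy \eqref{eq:T} with $\alpha\in(0,2]$. Choose $d_n\to\infty$ with $\Gamma(1-\beta)\Lambda(n)T(d_n)\to1$. Then the convergence in Theorem \ref{thm:main}(ii) holds with $U_n/d_n$ in place of $\widehat S_n/a_n$.
\end{Thm}

The last result concerns the point processes of \cite[Theorem 1.2]{SWZ},
\[
\xi_n:=\sum_{j=1}^n\delta_{(X_{n,j},\,j/n)},\quad X_{n,j}:=\sum_{i=1}^{m_n}W_i\eta_{i,j},\qquad\text{and}\qquad\xi:=\sum_{\ell\ge1}\sum_{j=1}^{Q_{\beta,\ell}}\delta_{(\varepsilon_\ell\Gamma_\ell^{-1/\alpha},\,U_{\ell,j})}.
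\]
The $\Gamma_\ell$ are standard Poisson arrival times, the $\varepsilon_\ell$ are Rademacher, and the $U_{\ell,j}$ are uniform on $(0,1)$. The $Q_{\beta,\ell}$ have the Sibuya generating function $1-(1-z)^\beta$. These families are independent, and the last three are i.i.d. For $\kappa\ge0$, let $\mathfrak M_\kappa$ be the space of Radon point measures on $\{x\in[-\infty,\infty]:|x|>\kappa\}\times[0,1]$, with the vague topology \cite{Resnick}.

\begin{Thm}\label{thm:PP}
Let $\calX$ be symmetric, and let $T(x):=\proba(|\calX|>x)$ be regularly varying with index $-\alpha$, for any $\alpha>0$. Assume \eqref{eq:q}, \eqref{eq:beta} and $\lambda_n\to\infty$, and define $W$ by \eqref{eq:an} with this $T$. Put
\[
v_n:=m_n\esp\big(W^2q(1-q);|W|\le1\big).
\]
Then $\xi_n\weakto\xi$ in $\mathfrak M_0$ if and only if $v_n\log n\to0$. More precisely, suppose that $\sqrt{2v_n\log n}\to\kappa\in[0,\infty]$.
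\begin{enumerate}[(i)]
\item If $\kappa<\infty$, then $\xi_n\weakto\xi$ in $\mathfrak M_\kappa$.
\item If $0<x<\kappa$ and $I\subset[0,1]$ is an interval of positive length, then $\xi_n((x,\infty]\times I)\to\infty$ in probability.
\end{enumerate}
\end{Thm}

Three remarks relate these results to earlier work.

\begin{Rem}\label{rem:vn}
The condition $v_n\log n\to0$ always holds for $\alpha<2$. If $T(x)\sim C_\calX x^{-\alpha}$, it is equivalent to
\[
\log m_n=o\Big(\frac{n^\beta L(n)}{\log n}\Big)\ \text{ for }\alpha=2,\qquad m_n=o\Big(\frac{(n^\beta L(n))^{2/(\alpha-2)}}{(\log n)^{\alpha/(\alpha-2)}}\Big)\ \text{ for }\alpha>2;
\]
see Section \ref{sec:vn}. In comparison, \cite[Theorem 1.2]{SWZ} requires $m_n$ to grow polynomially when $\alpha=2$, and with an exponent strictly below $2\beta/(\alpha-2)$ when $\alpha>2$.
\end{Rem}

\begin{Rem}
The criteria of Davydov and Dombry \cite{DD} and of Basse-O'Connor and Rosi\'nski \cite{BR} for c\`adl\`ag stable processes involve a mixed moment of two adjacent increments of the kernel. Over intervals of length $h$, this moment must be roughly $O(h^{1+\epsilon})$. For \eqref{eq:zeta} it is of order $h^\beta$, so those criteria do not apply.

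We instead condition on the switching times and show that the process is H\"older continuous with respect to a random increasing clock. The clock has exchangeable increments, which makes it tight. Bounds on the $p$-variation of Rademacher sums go back to Bretagnolle \cite{Bretagnolle} and to Pisier and Xu \cite{PX}, and Lemma \ref{lem:holder} is a pathwise estimate of that kind. Domination by an increasing process is also a classical route to tightness \cite[Section VI.3]{JS}.
\end{Rem}

\begin{Rem}
A division into three growth regimes is familiar from other aggregated models; see for example \cite{PSS}. Our computation of finite-dimensional distributions follows the scheme of \cite{SWZ}. The use of truncation and Bernstein's inequality in Theorem \ref{thm:PP} also comes from that paper. Here it is applied conditionally, with a different truncation, and matched by a lower bound.
\end{Rem}

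Section \ref{sec:tight} contains the tightness criterion. Theorems \ref{thm:main}--\ref{thm:urn} are proved in Section \ref{sec:FLT}, and Theorem \ref{thm:PP} in Section \ref{sec:PP}. The letter $C$ denotes constants that do not depend on $n$ and may vary between occurrences.

\section{A tightness criterion}\label{sec:tight}

We begin with Kolmogorov's chaining argument on an arbitrary finite subset of $[0,1]$.

\begin{Lem}\label{lem:chain}
Let $0\le g_0\le\dots\le g_n\le1$, $0<h<h_0$ and $m>\max(2,1/(h_0-h))$. Suppose that random variables $Z_0,\dots,Z_n$ satisfy $\|Z_k-Z_j\|_{L^m}\le(g_k-g_j)^{h_0}$ for $j<k$. Then almost surely $|Z_k-Z_j|\le K(g_k-g_j)^h$ for all $j<k$, where $\|K\|_{L^m}\le C(h,h_0,m)$.
\end{Lem}
\begin{proof}
For $l\ge0$, let $\pi_l(j)$ be the least $i$ with $\floor{2^lg_i}=\floor{2^lg_j}$. The ranges of the maps $\pi_l$ increase with $l$. Also $Z_{\pi_l(j)}=Z_j$ almost surely for large $l$. Let $\Delta_l$ be the maximum of $|Z_i-Z_{i'}|$ over $i,i'$ in the range of $\pi_{l+1}$ with $|g_i-g_{i'}|\le2^{1-l}$. There are at most $C2^l$ such pairs, so $\|\Delta_l\|_{L^m}\le C2^{l/m-lh_0}$.

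If $2^{-l-1}<g_k-g_j\le2^{-l}$, then telescoping from $\pi_l(j)$ to $j$ and from $\pi_l(k)$ to $k$ gives $|Z_k-Z_j|\le3\sum_{l'\ge l}\Delta_{l'}$. We may therefore take $K=3\cdot2^h\sum_{l\ge0}2^{lh}\Delta_l$.
\end{proof}

Consider real weights $w_i$ and an array $\eta_{i,j}\in\{0,1\}$, $i\in\N$, $1\le j\le n$, with finitely many nonzero entries. Write
\[
\tau_{i,k}:=\sum_{j\le k}\eta_{i,j},\qquad Q_i:=\tau_{i,n},\qquad\chi_{i,k}:=\ind_{\{\tau_{i,k}\text{ odd}\}}.
\]
Fix $s\in(0,2]$ and $\delta\in(0,1]$, and let the $\varepsilon_i$ be i.i.d.\ Rademacher variables. Define
\begin{equation}\label{eq:ZAV}
Z_k:=\sum_i\varepsilon_iw_i\chi_{i,k},\qquad A_k:=\sum_{i:\,Q_i\ge1}|w_i|^sQ_i^{\delta-1}\tau_{i,k},\qquad V:=A_n=\sum_i|w_i|^sQ_i^\delta.
\end{equation}

\begin{Lem}\label{lem:holder}
Suppose that the weights and the array are deterministic, and let $0<h<\delta/s$. There is a random variable $K$ with $\esp K^2\le C(s,\delta,h)$ such that
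\[
|Z_k-Z_j|\le KV^{1/s-h}(A_k-A_j)^h,\qquad0\le j<k\le n.
\]
\end{Lem}
\begin{proof}
We may assume $V>0$ and discard the rows with $Q_i=0$. Put $t_i:=\tau_{i,k}-\tau_{i,j}$. The number $|\chi_{i,k}-\chi_{i,j}|$ is $0$ or $1$, and it is at most $t_i^\delta$. By H\"older's inequality,
\[
\sum_i|w_i|^s|\chi_{i,k}-\chi_{i,j}|\le\sum_i\big(|w_i|^sQ_i^{\delta-1}t_i\big)^\delta\big(|w_i|^sQ_i^\delta\big)^{1-\delta}\le(A_k-A_j)^\delta V^{1-\delta}.
\]
The $\ell^2$ norm of a sequence is at most its $\ell^s$ norm. So Khintchine's inequality yields, for every $m\ge2$,
\[
\|Z_k-Z_j\|_{L^m}\le C_mV^{1/s}\Big(\frac{A_k-A_j}V\Big)^{\delta/s}.
\]
Now apply Lemma \ref{lem:chain} with $g_k=A_k/V$ and $h_0=\delta/s$.
\end{proof}

\begin{Lem}\label{lem:exch}
Let $h>0$. For each $n$, let $Z_{n,k}$ and $A_{n,k}$, $0\le k\le n$, be random variables vanishing at $k=0$, with
\[
|Z_{n,k}-Z_{n,j}|\le K_n(A_{n,k}-A_{n,j})^h,\qquad j<k.
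\]
Suppose that the increments $A_{n,j}-A_{n,j-1}$, $1\le j\le n$, are nonnegative and exchangeable, and that $(K_n)$ and $(A_{n,n})$ are tight. Then $X_n(t):=Z_{n,\floor{nt}}$ is tight in $D$, and $\pv{X_n}{1/h}$ is tight.
\end{Lem}
\begin{proof}
Both $\sup_t|X_n(t)|$ and $\pv{X_n}{1/h}$ are at most $K_nA_{n,n}^h$, and hence tight. For $n\ge2$ put
\[
g_j:=\frac{A_{n,j}-A_{n,j-1}+1/n}{A_{n,n}+1},\qquad G_n(t):=\sum_{j\le nt}g_j,\qquad K_n':=K_n(A_{n,n}+1)^h.
\]
Then $(K_n')$ is tight and $|X_n(t)-X_n(t')|\le K_n'|G_n(t)-G_n(t')|^h$. The $g_j$ are nonnegative and exchangeable, with sum one. Hence $\esp g_j=1/n$, and $\esp g_jg_k\le1/(n(n-1))$ for $j\ne k$. Consider the modulus
\[
w''(x,\epsilon):=\sup_{t_1\le t\le t_2\le t_1+\epsilon}\min\big(|x(t)-x(t_1)|,|x(t_2)-x(t)|\big).
\]
The square of a minimum of two nonnegative numbers is at most their product. Therefore
\[
\esp\,w''(G_n,\epsilon)^2\le\esp\sum_{j<k\le j+n\epsilon}g_jg_k\le\frac{n\cdot n\epsilon}{n(n-1)}\le2\epsilon.
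\]
Moreover $\esp G_n(\epsilon)\le\epsilon$ and $\esp(G_n(1)-G_n(1-\epsilon))\le\epsilon+1/n$. It follows that $w''(X_n,\epsilon)$, $|X_n(\epsilon)-X_n(0)|$ and $|X_n(1-)-X_n(1-\epsilon)|$ tend to zero in probability as $n\to\infty$ and then $\epsilon\downarrow0$. Together with the tightness of $\sup_t|X_n(t)|$, this is the criterion of \cite[Theorems 12.4 and 13.2]{Billingsley}.
\end{proof}

\begin{Prop}\label{prop:tight}
For each $n$, let the weights and the array in \eqref{eq:ZAV} be random and independent of the signs $\varepsilon_i$. Suppose that, given the weights, the $n$ columns of the array are exchangeable. If $V_n:=\sum_i|w_i|^sQ_i^\delta$ is tight, then $X_n(t):=Z_{\floor{nt}}$ is tight in $D$, and $\pv{X_n}p$ is tight for every $p>s/\delta$.
\end{Prop}
\begin{proof}
Permuting the columns does not change the $Q_i$. So the increments $\sum_i|w_i|^sQ_i^{\delta-1}\eta_{i,j}$ of $A$ are exchangeable. Apply Lemma \ref{lem:holder} with $h=1/p$, conditionally on the weights and the array, and then apply Lemma \ref{lem:exch}.
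\end{proof}

\section{Proofs of the functional limit theorems}\label{sec:FLT}

\subsection{Estimates from regular variation}
We write $Q:=\tau_n$. Let $g:(0,\infty)\to(0,1]$ be nonincreasing and regularly varying at infinity with index $-a<0$. For every $\epsilon>0$,
\begin{equation}\label{eq:Potter}
g(xy)\le Cg(x)(y^{-a-\epsilon}+y^{-a+\epsilon}),\qquad x\ge1,\ y>0.
\end{equation}
For $xy\ge1$ this is Potter's bound \cite[Theorem 1.5.6]{BGT}. For $xy<1$ it follows from $g(xy)\le1\le Cg(x)x^{a+\epsilon}$. We shall often take for $g$ the function
\[
H_s(x):=\esp\big(|\calX/x|^s\wedge1\big).
\]
Under \eqref{eq:T}, Karamata's theorem shows that $H_s/T$ has a finite positive limit at infinity if $\alpha<s\le2$ or $\alpha=s=2$.

For real $k\ge1$, define the measure
\[
\mu_k(du):=\frac{\proba(kq\in du)}{(1-\rho)\proba(q\le1/k)}.
\]
Thus $m_n\esp F(nq)=\lambda_n\int F\,d\mu_n$.

\begin{Lem}\label{lem:dom}
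Let $k_n\to\infty$, and suppose that $|F_n(u)|\le C\min(u^{\omega_+},u^{\omega_-})$ with $\omega_-<\rho-1<\omega_+$. Then $\int|F_n|\,d\mu_{k_n}$ is bounded. If in addition $F_n\to F$ locally uniformly on $(0,\infty)$, with $F$ continuous, then $\int F_n\,d\mu_{k_n}\to\int_0^\infty F(u)u^{-\rho}du$.
\end{Lem}
\begin{proof}
By \eqref{eq:q}, $\mu_k$ converges vaguely to $u^{-\rho}du$ as $k\to\infty$. By \eqref{eq:Potter} with $g(x)=\proba(q\le1/x)$, we have $\mu_k(0,u]\le C(u^{1-\rho-\epsilon}+u^{1-\rho+\epsilon})$. Taking $\epsilon$ small, the integral of $|F_n|$ over $(2^l,2^{l+1}]$ is at most $C2^{-c|l|}$ for some $c>0$, uniformly in $n$ and $l\in\mathbb Z$. Both claims follow.
\end{proof}

\begin{Lem}\label{lem:moment}
Let $\alpha>0$, assume \eqref{eq:beta}, and let $g$ be as in \eqref{eq:Potter} with $a=\alpha$. Let $a_n=n^{1/\alpha'}b_n$, where $b_n\ge1$ and $\lambda_ng(b_n)$ is bounded. If $\delta,\omega\ge0$ and $\delta+\alpha\omega<\beta$, then for every small $\epsilon>0$,
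\[
m_n\esp\big[Q^\delta g(ya_nq^{1/\alpha'}Q^{-\omega});Q\ge1\big]\le C(y^{-\alpha-\epsilon}+y^{-\alpha+\epsilon}),\qquad n\ge1,\ y>0.
\]
\end{Lem}
\begin{proof}
Put $c:=\delta+(\alpha+\epsilon)\omega$ and $\epsilon':=\epsilon/\alpha'$. Take $\epsilon$ so small that $c+\epsilon'<\beta<1-\epsilon'$. Given $nq=u$, the variable $Q$ is binomial with mean $u$, so $\esp(Q^c;Q\ge1\mid nq=u)\le\min(u,u^c)$. Since $a_nq^{1/\alpha'}=b_nu^{1/\alpha'}$, the bound \eqref{eq:Potter} shows that the left-hand side is at most
\[
C(y^{-\alpha-\epsilon}+y^{-\alpha+\epsilon})\int\min(u^{1-\gamma-\epsilon'},u^{c-\gamma+\epsilon'})\,\mu_n(du).
\]
By \eqref{eq:beta}, $c-\gamma+\epsilon'<\rho-1<1-\gamma-\epsilon'$. So Lemma \ref{lem:dom} applies.
\end{proof}

\subsection{Finite-dimensional distributions}
In the regime of Theorem \ref{thm:regimes}(i) we set $b_n:=1$ and define $a_n$ and $W$ as in \eqref{eq:an}.

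\begin{Prop}\label{prop:fdd}
The finite-dimensional distributions of the processes converge as claimed in Theorems \ref{thm:main}(ii), \ref{thm:regimes} and \ref{thm:skew}.
\end{Prop}
\begin{proof}
Fix $0<t_1<\dots<t_d\le1$ and $\theta_1,\dots,\theta_d\in\R$. Let $\Theta_n:=\sum_j\theta_j\ind_{\{\tau_{\floor{nt_j}}\text{ odd}\}}$. It takes values in a fixed finite set and vanishes when $Q=0$. Given $q$, the parities of $\tau$ over disjoint blocks are independent, and
\begin{equation}\label{eq:parity}
\proba(\tau_k\text{ odd}\mid q)=\tfrac12\big(1-(1-2q)^k\big).
\end{equation}
So the law of $\Theta_n$ given $nq=u$ converges to that of $\Theta(u):=\sum_j\theta_j\chi(ut_j)$, locally uniformly in $u$. Define
\[
\psi(\theta,x):=\esp\big(1-e^{i\theta\calX/x}+i\theta(\calX/x)\ind_{\{|\calX|\le x\}}\big),\qquad\text{so that }|\psi(\theta,x)|\le C_\theta H_2(x).
\]
The classical description of domains of attraction \cite[Section XVII.5]{Feller} gives $\psi(\theta,x)/T(x)\to\Psi(\theta)$ as $x\to\infty$. Now write
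\[
\esp e^{iW\Theta_n}=1-z_n+iy_n,\qquad z_n:=\esp\psi(\Theta_n,a_nq^{1/\alpha'}),\quad y_n:=\esp(W\Theta_n;|W|\le1).
\]

Suppose first that $\lambda_n\to\lambda\in(0,\infty]$. We have $m_nz_n=\int F_n\,d\mu_n$, where
\[
F_n(u):=\lambda_n\esp\big(\psi(\Theta_n,b_nu^{1/\alpha'})\mid nq=u\big).
\]
By \eqref{eq:Potter}, $|F_n(u)|\le C\min(u^{1-\gamma-\epsilon},u^{-\gamma+\epsilon})$. If $\lambda=\infty$, then $F_n(u)\to c_\beta u^{-\gamma}\esp\Psi(\Theta(u))$. If $\lambda<\infty$ and $\calX$ is symmetric, then $F_n(u)\to\lambda\esp[1-\phi(u^{-1/\alpha'}\Theta(u))]$. Both limits are locally uniform. Lemma \ref{lem:dom} and the identity $\gamma+\rho=\beta+1$ show that $m_nz_n$ converges to the required exponent.

In the symmetric case $y_n=0$, and we are done. In general, split the expectation defining $y_n$ at $q=n^{-1/2}$. The Cauchy--Schwarz inequality gives
\[
m_ny_n^2\le C\,\proba(q\le n^{-1/2})\,m_n\esp(W^2\wedge1;Q\ge1)+Cm_n\esp(W^2\wedge1;nq>\sqrt n).
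\]
The first term tends to zero by Lemma \ref{lem:moment}, and the second by Lemma \ref{lem:dom}. Hence
\[
e^{-im_ny_n}(1-z_n+iy_n)^{m_n}=\exp(-m_nz_n+o(1)).
\]
As $m_ny_n=\sum_j\theta_jc_n(t_j)$, this proves the claim for Theorem \ref{thm:skew}.

Finally let $\lambda_n\to0$ and let $\calX$ be symmetric. Then $k_n\to\infty$, and $n/k_n\to\infty$ by \eqref{eq:q}. By \eqref{eq:parity}, the law of $\Theta_n$ given $k_nq=u$ converges to that of $\sum_j\theta_jB_j$, locally uniformly in $u\in(0,\infty)$. Also $1-\phi(\theta u^{-1/\alpha'})\le C_\theta\min(1,u^{-\gamma+\epsilon})$. Thus $C_0\in(0,\infty)$, and a change of variables gives
\begin{equation}\label{eq:C0}
\int_0^\infty\big(1-\phi(\theta u^{-1/\alpha'})\big)u^{-\rho}du=C_0|\theta|^{\alpha_0}.
\end{equation}
Lemma \ref{lem:dom}, applied with $\mu_{k_n}$, now yields $m_n\esp[1-\phi(\Theta_n(k_nq)^{-1/\alpha'})]\to C_0\esp|\sum_j\theta_jB_j|^{\alpha_0}$, as required.
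\end{proof}

\subsection{Tightness}

\begin{Prop}\label{prop:sym}
Let $\calX$ be symmetric and $\lambda_n\to\lambda\in(0,\infty]$. Then $\widehat S_n/a_n$ is tight in $D$, and $\pv{\widehat S_n/a_n}p$ is tight for every $p>\alpha/\beta$.
\end{Prop}
\begin{proof}
Choose $r\in(\alpha/\beta,p)$, and put $s:=\min(r,2)$ and $\delta:=s/r$. Then either $\alpha<s\le2$ or $\alpha=s=2$. Replacing $W_i$ by $\varepsilon_iW_i$ does not change the law of the process. By Proposition \ref{prop:tight}, it is therefore enough to show that $V_n=\sum_{i\le m_n}(|W_i|Q_i^{1/r})^s$ is tight.

If $V_n>y^s$, then $\sum_i[(|W_i|Q_i^{1/r}/y)^s\wedge1]\ge1$. So for $y\ge1$, Markov's inequality and Lemma \ref{lem:moment} give
\[
\proba(V_n>y^s)\le m_n\esp\big[H_s(ya_nq^{1/\alpha'}Q^{-1/r});Q\ge1\big]\le Cy^{-\alpha/2}.
\]
The lemma applies because $\alpha/r<\beta$.
\end{proof}

\begin{Prop}\label{prop:skew}
Under the assumptions of Theorem \ref{thm:skew}, $\widehat S_n/a_n-c_n$ is tight in $D$.
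\end{Prop}
\begin{proof}
Let $w_i:=W_i\ind_{\{|W_i|\le1\}}$ and $f_{i,k}:=w_i\chi_{i,k}$. At time $k/n$ the process equals $\bar S_k+S_k^*$, where
\[
\bar S_k:=\sum_{i\le m_n}(f_{i,k}-\esp f_{i,k}),\qquad S_k^*:=\sum_{i:\,|W_i|>1}W_i\chi_{i,k}.
\]
Fix $\delta\in(0,\beta)$ and $h\in(0,\delta/2)$, and define $A$ and $V$ by \eqref{eq:ZAV} with $s=2$. Lemma \ref{lem:moment} with $g=H_2$ gives $\esp V\le C$. For fixed $j<k$, let $\Delta$ denote the increment from $j$ to $k$.

Take an independent copy of the whole model, marked by primes, and put $\widetilde Z_k:=\sum_i(f_{i,k}-f'_{i,k})$. Let $\widetilde K$ be the least constant such that $|\Delta\widetilde Z|\le\widetilde K(\Delta A+\Delta A')^h$ for all $j<k$. Swap the $i$th row with its primed version whenever $\varepsilon_i=-1$. This preserves the joint law and does not change $A+A'$. It turns $\widetilde Z_k$ into $\sum_i\varepsilon_if_{i,k}-\sum_i\varepsilon_if'_{i,k}$. Applying Lemma \ref{lem:holder} conditionally to each of these two sums, we get
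\[
\esp\widetilde K^2\le C\,\esp V^{1-2h}\le C.
\]
Let $\esp'$ denote integration over the primed variables, so that $\bar S_k=\esp'\widetilde Z_k$. By exchangeability, $\esp\Delta A'=(k-j)\esp V/n$. Since $2h<1$, the Cauchy--Schwarz and Jensen inequalities give
\[
|\Delta\bar S|\le(\esp'\widetilde K^2)^{1/2}\Big(\Delta A+\frac{k-j}n\esp V\Big)^h.
\]

For the other part, let $A_k^*:=\sum_{i:\,|W_i|>1}|W_i|\tau_{i,k}$. Then $|\Delta S^*|\le\Delta A^*\le(A_n^*)^{1-h}(\Delta A^*)^h$. By Lemma \ref{lem:moment} with $g=H_2$, for $y\ge1$,
\[
\esp\Big(\sum_{i:\,|W_i|>1}Q_i\Big)^\delta\le m_n\esp(Q^\delta;|W|>1)\le C,\qquad\proba\Big(\max_{i:\,Q_i\ge1}|W_i|>y\Big)\le Cy^{-\alpha/2}.
\]
So $A_n^*$ is tight. The clock $A_k+A_k^*+k\,\esp V/n$ has exchangeable increments, and Lemma \ref{lem:exch} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:regimes} and \ref{thm:skew}]
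The process in \eqref{eq:zeta}, for any of our functions $\Psi$, and the process $Z_\lambda$ with $\lambda>0$ are continuous in probability. This follows from $\proba(\chi(ut)\ne\chi(ut'))\le\min(1,u|t-t'|)$ and dominated convergence.

By Proposition \ref{prop:fdd}, any subsequential limit in $D$ has the required finite-dimensional distributions at all times outside a countable subset of $(0,1)$. By right-continuity and continuity in probability, it has them at all times. Propositions \ref{prop:sym} and \ref{prop:skew} therefore give Theorems \ref{thm:regimes}(i) and \ref{thm:skew}, including the existence of c\`adl\`ag versions of the limits.

In Theorem \ref{thm:regimes}(ii), $Z_0(t)-Z_0(t')$ has the same nondegenerate law for all $t\ne t'$. No right-continuous process has this property on a dense set of times. So the sequence is not tight.
\end{proof}

\subsection{Variation of the paths and proof of Theorem \ref{thm:main}}
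In the symmetric case $c_n=0$. So we have shown that $\zeta:=\zeta_{\alpha,\beta}$ has a version in $D$, and that $\widehat S_n/a_n\weakto\zeta$ when $\lambda_n\to\infty$. By self-similarity, $\zeta$ has a c\`adl\`ag version on $[0,\infty)$.

\begin{Lem}\label{lem:infinite}
Almost surely, $\pv\zeta p=\infty$ for all $p\le\alpha/\beta$.
\end{Lem}
\begin{proof}
By \eqref{eq:zeta}, $\zeta(t)$ can be represented as the integral of $\chi(ut)$ against a symmetric $\alpha$-stable random measure with control measure $(c_\beta/\mathsf C_\alpha)u^{-\beta-1}du\,d\proba'$. Here $\proba'$ is the law of $N$; see \cite[Chapter 3]{ST}.

For $R>1$ let $t_k:=R^{-2k}$. Split $t_k^{-\beta/\alpha}\zeta(t_k)$ into the integral over $u\in[R^{2k-1},R^{2k+1})$ and a remainder. The main parts are independent for different $k$. The $\alpha$th power of the scale parameter of each remainder is
\[
\frac{c_\beta}{\mathsf C_\alpha}\int_{u\notin[1/R,R)}\proba(N(u)\text{ odd})u^{-\beta-1}du,
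\]
which tends to zero as $R\to\infty$. So $(t_k^{-\beta/\alpha}\zeta(t_k))_{k\le d}$ converges in law to $d$ independent copies of $\zeta(1)$. Consequently, for all $\epsilon,M>0$ and $d\in\N$,
\[
\proba\Big(\sup_{0<t\le\epsilon}t^{-\beta/\alpha}|\zeta(t)|\le M\Big)\le\proba(|\zeta(1)|\le M)^d.
\]
Letting $d\to\infty$ shows that $\limsup_{t\downarrow0}t^{-\beta/\alpha}|\zeta(t)|=\infty$ almost surely. By stationarity of the increments and Fubini's theorem, almost surely
\begin{equation}\label{eq:limsup}
\limsup_{\epsilon\downarrow0}\frac{|\zeta(t+\epsilon)-\zeta(t)|^{\alpha/\beta}}\epsilon=\infty\quad\text{for almost every }t\in[0,1).
\end{equation}

We conclude by a classical argument. Suppose that a path has finite $(\alpha/\beta)$-variation, and let $v(t)$ be the $(\alpha/\beta)$th power of its $(\alpha/\beta)$-variation on $[0,t]$. Then $v$ is nondecreasing, and the numerator in \eqref{eq:limsup} is at most $v(t+\epsilon)-v(t)$. Since $v$ is differentiable almost everywhere, this contradicts \eqref{eq:limsup}. Finally, $\pv\zeta p$ is nonincreasing in $p$.
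\end{proof}

\begin{Lem}\label{lem:pvar}
Suppose that $X_n\weakto\zeta$ in $D$ and that $\pv{X_n}r$ is tight for every $r>\alpha/\beta$. Then $\pv\zeta r<\infty$ almost surely for these $r$, and $(X_n,\pv{X_n}p)\weakto(\zeta,\pv\zeta p)$ for every $p>0$.
\end{Lem}
\begin{proof}
Fix $r>\alpha/\beta$. Every subsequence has a further subsequence along which $(X_n,\pv{X_n}r)$ converges in law in $D\times[0,\infty)$. By Skorokhod's representation, we may assume that the convergence is almost sure. There are then time changes $\ell_n$ such that $X_n\circ\ell_n\to\zeta$ uniformly.

The $p$-variation is invariant under time changes and lower semicontinuous under pointwise convergence. Hence $\pv\zeta r<\infty$. For $p\le\alpha/\beta$, Lemma \ref{lem:infinite} and lower semicontinuity give $\pv{X_n}p\to\infty$. For $p>r$, the inequality $\pv xp^p\le(2\sup|x|)^{p-r}\pv xr^r$ shows that $\pv{X_n\circ\ell_n-\zeta}p\to0$. Since $\pv\cdot p^{p\wedge1}$ is subadditive, $\pv{X_n}p\to\pv\zeta p$. As $r>\alpha/\beta$ was arbitrary, all $p$ are covered.
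\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Proposition \ref{prop:sym} and Lemmas \ref{lem:infinite} and \ref{lem:pvar}.

For (iii), suppose that $\lambda_n\to\lambda\in[0,\infty)$ along a subsequence. The proof of Theorem \ref{thm:regimes} applies along that subsequence. By the convergence of types theorem, the nondegenerate symmetric variable $Z_\lambda(1)$ has the law of $c\zeta(1)$ for some $c>0$. But \eqref{eq:C0} gives $-\log\esp e^{i\theta Z_\lambda(1)}\le C|\theta|^{\alpha_0}$ for all $\theta$. Since $\alpha_0<\alpha$, we reach a contradiction as $\theta\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:urn}}
Put $\eta_{k,j}:=\ind_{\{Y_j=k\}}$, and use the notation of Section \ref{sec:tight} with $w_k:=\calX_k/d_n$. Fix $t_1,\dots,t_d\in[0,1]$. For $e\in\{0,1\}^d\setminus\{0\}$, let $N_n(e)$ be the number of $k$ with $(\chi_{k,\floor{nt_j}})_{j\le d}=e$. By \cite[Theorem 2]{DSW},
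\[
\frac{N_n(e)}{\Lambda(n)}\to\beta\int_0^\infty\proba\big((\chi(ut_j))_{j\le d}=e\big)u^{-\beta-1}du\quad\text{in probability}.
\]
As in \cite{DSW}, conditioning on the $Y_j$ gives
\[
\esp\exp\Big(i\sum_j\theta_jU_n(t_j)/d_n\Big)=\esp\prod_e\phi\Big(\sum_j\theta_je_j/d_n\Big)^{N_n(e)}.
\]
Since $\Lambda(n)(1-\phi(\theta/d_n))\to\Psi(\theta)/\Gamma(1-\beta)$, this converges to \eqref{eq:zeta}.

For tightness, note that the columns of the array are i.i.d.\ and independent of the weights. Choose $r,s,\delta$ as in Proposition \ref{prop:sym}, and take $\epsilon\in(0,\alpha/2)$ so small that $c:=(\alpha+\epsilon)/r<\beta$. The variable $Q_k$ is binomial with mean $np_k$. By \eqref{eq:Potter}, for $y\ge1$ and large $n$,
\[
\proba(V_n>y^s)\le\sum_k\esp\big[H_s(yd_nQ_k^{-1/r});Q_k\ge1\big]\le Cy^{-\alpha/2}H_s(d_n)\sum_k\min\big(np_k,(np_k)^c\big).
\]
The number of $k$ with $np_k\in[2^l,2^{l+1})$ is at most $\Lambda(2^{-l}n)$. By Potter's bound, and since $\Lambda$ vanishes on $(0,1)$, this is at most $C\Lambda(n)2^{-l\beta+\epsilon'|l|}$ for any fixed $\epsilon'>0$. Because $c<\beta<1$, the last sum is at most $C\Lambda(n)$. The sequence $H_s(d_n)\Lambda(n)$ is bounded, so $V_n$ is tight. Proposition \ref{prop:tight} and Lemma \ref{lem:pvar} finish the proof.\qed

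\section{Limit theorems for point processes}\label{sec:PP}

\subsection{A preparation}
In this section the assumptions of Theorem \ref{thm:PP} are in force, and $\nu_\alpha$ is the symmetric measure with $\nu_\alpha\{|w|>x\}=x^{-\alpha}$. Fix $\delta\in(0,\beta)$. Lemma \ref{lem:moment} with $g=T$ gives
\begin{equation}\label{eq:Qdelta}
\esp\Big(\sum_{i:\,|W_i|>y}Q_i\Big)^\delta\le m_n\esp(Q^\delta;|W|>y)\le Cy^{-\alpha-1},\qquad0<y\le1.
\end{equation}
The next lemma is \cite[Proposition 4.1]{SWZ} under our weaker assumptions.

\begin{Lem}\label{lem:tilde}
We have $\widetilde\xi_n:=\sum_{i\le m_n}\sum_{j\le n}\eta_{i,j}\delta_{(W_i,\,j/n)}\weakto\xi$ in $\mathfrak M_0$.
\end{Lem}
\begin{proof}
Let $f\ge0$ be continuous on $[-\infty,\infty]\times[0,1]$, with $f(w,t)=0$ for $|w|\le\epsilon$. Put $I(w):=\int_0^1(1-e^{-f(w,t)})dt$. Then $\esp e^{-\widetilde\xi_n(f)}=(1-m_n^{-1}\int F_n\,d\mu_n)^{m_n}$, where
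\[
F_n(u):=\lambda_n\esp\,G_{n,u}\Big(\frac\calX{b_nu^{1/\alpha'}}\Big),\qquad G_{n,u}(w):=1-\prod_{j=1}^n\Big(1-\frac un\big(1-e^{-f(w,j/n)}\big)\Big).
\]
We have $0\le F_n(u)\le\min(1,u)\lambda_nT(\epsilon b_nu^{1/\alpha'})$, which by \eqref{eq:Potter} is a bound of the form required in Lemma \ref{lem:dom}. Also $G_{n,u}(w)\to1-e^{-uI(w)}$, uniformly in $w$ and locally uniformly in $u$. By regular variation, $F_n(u)\to c_\beta u^{-\gamma}\int(1-e^{-uI(w)})\nu_\alpha(dw)$ locally uniformly. Therefore
\[
\int F_n\,d\mu_n\to\int c_\beta\int_0^\infty(1-e^{-uI(w)})u^{-\beta-1}du\,\nu_\alpha(dw)=\int I(w)^\beta\nu_\alpha(dw).
\]
The Sibuya generating function gives $I(w)^\beta=1-\esp(1-I(w))^{Q_{\beta,1}}$. So the limit is $-\log\esp e^{-\xi(f)}$.
\end{proof}

Let $\epsilon_n:=(\log n)^{-2}$. Call the row $i$ \emph{large} if $|W_i|>\epsilon_n$, and \emph{small} otherwise. Let $\calG$ be the $\sigma$-field generated by the pairs $(W_i,q_i)$. Let $J_n$ be the set of $j\le n$ such that $\eta_{i,j}=1$ for some large $i$. Put
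\[
R_j:=\sum_{i\text{ small}}W_i\eta_{i,j},\qquad M_n:=\sum_{i\text{ small}}W_iq_i,\qquad\sigma_n^2:=\sum_{i\text{ small}}W_i^2q_i(1-q_i).
\]
Given $\calG$, the $R_j$ are i.i.d.\ with mean $M_n$ and variance $\sigma_n^2$, and they are independent of $J_n$.

\begin{Lem}\label{lem:split}
\begin{enumerate}[(i)]
\item There is $c>0$ such that, with probability tending to one, $|J_n|\le(\log n)^c$ and no two large rows have a one in the same column.
\item For large $n$, $|\esp\sigma_n^2-v_n|\le Cn^{-\delta/2}$, $\operatorname{Var}(\sigma_n^2)\le\epsilon_n^2v_n$ and $\esp M_n^2\le Cv_n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $Q^*$ be the sum of $Q_i$ over the large rows. By \eqref{eq:Qdelta}, $\proba(Q^*>(\log n)^c)\to0$ for $c=(2\alpha+3)/\delta$. Clearly $|J_n|\le Q^*$. Given $\calG$ and the $Q_i$, the rows are independent uniform subsets of $\{1,\dots,n\}$ of sizes $Q_i$. So two large rows meet with conditional probability at most $(Q^*)^2/n$.

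(ii) Since $Q/n\le(Q/n)^\delta$, the bound \eqref{eq:Qdelta} gives
\[
0\le v_n-\esp\sigma_n^2\le m_n\esp(q;|W|>\epsilon_n)=m_n\esp(Q/n;|W|>\epsilon_n)\le Cn^{-\delta}\epsilon_n^{-\alpha-1}.
\]
The variance bound holds because $\sigma_n^2$ is a sum of independent terms with values in $[0,\epsilon_n^2]$.

By symmetry, $\esp M_n^2=m_n\esp(W^2q^2;|W|\le\epsilon_n)$. The part with $q\le1/2$ is at most $v_n$. The part with $q>1/2$ is at most $Cv_n'$, where $v_n':=m_na_n^{-2}\esp(\calX^2;|\calX|\le a_n\epsilon_n)$. Choose $c'>0$ with $\proba(c'\le q\le1-c')>0$. On this event, and for large $n$, $|\calX|\le a_n\epsilon_n$ implies $|\calX|/a_n\le|W|\le1$. Hence $v_n'\le Cv_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PP}}
(i) Let $\kappa<\infty$. By Lemma \ref{lem:split}(ii), $M_n\to0$ and $2\sigma_n^2\log n\to\kappa^2$ in probability. Bernstein's inequality gives, for $x>0$,
\[
\proba(|R_1-M_n|>x\mid\calG)\le2\exp\Big(-\frac{x^2}{2\sigma_n^2+2\epsilon_nx/3}\Big)=2n^{-x^2/\kappa_n^2},
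\]
where $\kappa_n^2:=(2\sigma_n^2+2\epsilon_nx/3)\log n\to\kappa^2$ in probability. Take a conditional union bound over $j\le n$, and another over $j\in J_n$ using Lemma \ref{lem:split}(i). We obtain
\begin{equation}\label{eq:R}
\proba\Big(\max_{j\le n}|R_j|>\kappa+\epsilon\Big)\to0\ \text{ for all }\epsilon>0,\qquad\max_{j\in J_n}|R_j|\to0\ \text{ in probability}.
\end{equation}

Let $f\ge0$ be continuous on $[-\infty,\infty]\times[0,1]$ and vanish for $|x|\le\kappa+2\epsilon$, where $\epsilon\in(0,1)$. By \eqref{eq:R} and Lemma \ref{lem:split}(i), with probability tending to one,
\[
\xi_n(f)-\widetilde\xi_n(f)=\sum_{i:\,|W_i|>\epsilon}\sum_{j\le n}\eta_{i,j}\big(f(W_i+R_j,j/n)-f(W_i,j/n)\big).
\]
The number of pairs $(i,j)$ with $|W_i|>\epsilon$ and $\eta_{i,j}=1$ is tight by \eqref{eq:Qdelta}. For large $n$, each such pair has $j\in J_n$. Since $f$ is uniformly continuous, \eqref{eq:R} shows that the difference tends to zero in probability. Lemma \ref{lem:tilde} now gives (i).

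(ii) We use Kolmogorov's lower exponential inequality \cite[Theorem 5.2.2]{Stout}, which reads as follows. Let $S$ be a sum of independent centered variables, each bounded in absolute value by $b$, and let $\sigma^2>0$ be its variance. For each $\vartheta\in(0,1)$,
\[
\proba(S>y\sigma)\ge\exp\big(-y^2/(2\vartheta)\big),
\]
provided that $y$ is large enough and $yb/\sigma$ is small enough, in terms of $\vartheta$ only.

Since $\kappa>0$, the sequence $v_n\log n$ is eventually bounded away from zero. Lemma \ref{lem:split}(ii) then shows that $\sigma_n^2/v_n\to1$ in probability and that $M_n/\sqrt{v_n}$ is tight. Choose $\vartheta\in(0,1)$ with $x<\vartheta\kappa$, and put $y_n:=\vartheta\sqrt{2\log n}$. Then $y_n\epsilon_n/\sigma_n\to0$ in probability, and $M_n+y_n\sigma_n>x$ with probability tending to one. Thus, with probability tending to one,
\[
\proba(R_1>x\mid\calG)\ge\exp\big(-y_n^2/(2\vartheta)\big)=n^{-\vartheta}.
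\]
Given $\calG$, the number of $j$ with $j/n\in I$ and $R_j>x$ is binomial. By Chebyshev's inequality it exceeds $n^{(1-\vartheta)/2}$ with probability tending to one. For $j\notin J_n$ we have $X_{n,j}=R_j$, and $|J_n|\le(\log n)^c$ with probability tending to one. This proves (ii).

If $v_n\log n\to0$, then (i) gives convergence in $\mathfrak M_0$. Otherwise, $\sqrt{2v_n\log n}$ has a limit $\kappa\in(0,\infty]$ along some subsequence. The proof of (ii) applies along that subsequence and shows that $\xi_n$ is not tight in $\mathfrak M_0$.\qed

\subsection{The threshold in explicit form}\label{sec:vn}
It remains to justify Remark \ref{rem:vn}. For $\alpha<2$, Lemma \ref{lem:moment} with $g=H_2$ gives
\[
v_n\le m_n\esp\big[(W^2\wedge1)Q/n\big]\le n^{-\delta}m_n\esp\big[(W^2\wedge1)Q^\delta\big]\le Cn^{-\delta}.
\]
For $\alpha\ge2$, the function $\ell(x):=\esp(\calX^2;|\calX|\le x)$ is nondecreasing and slowly varying. Also $\esp q^{1-2/\alpha'}<\infty$, because $2/\alpha'\le\gamma<2-\rho$. By dominated convergence,
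\[
v_n=\frac{m_n}{a_n^2}\esp\big[q^{1-2/\alpha'}(1-q)\ell(a_nq^{1/\alpha'})\big]\sim\frac{m_n\ell(a_n)}{a_n^2}\,\esp\big[q^{1-2/\alpha'}(1-q)\big].
\]
If $T(x)\sim C_\calX x^{-\alpha}$, then $a_n^\alpha\sim C_\calX m_nn^\beta L(n)/c_\beta$. Moreover $\ell(x)\to\esp\calX^2<\infty$ for $\alpha>2$, and $\ell(x)\sim2C_\calX\log x$ for $\alpha=2$. Substitution gives the two conditions in the remark.

\begin{thebibliography}{99}
\bibitem{BR} A.~Basse-O'Connor and J.~Rosi\'nski. On the uniform convergence of random series in Skorohod space and representations of c\`adl\`ag infinitely divisible processes. \emph{Ann. Probab.} 41 (2013), 4317--4341.
\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bretagnolle} J.~Bretagnolle. $p$-variation de fonctions al\'eatoires, 1\`ere partie: s\'eries de Rademacher. \emph{S\'eminaire de Probabilit\'es VI}, Lecture Notes in Math. 258, Springer, 1972, 51--63.
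\bibitem{DD} Y.~Davydov and C.~Dombry. On the convergence of LePage series in Skorokhod space. \emph{Statist. Probab. Lett.} 82 (2012), 145--150.
\bibitem{DSW} O.~Durieu, G.~Samorodnitsky and Y.~Wang. From infinite urn schemes to self-similar stable processes. \emph{Stochastic Process. Appl.} 130 (2020), 2471--2487. Numbering as in arXiv:1710.08058.
\bibitem{DW} O.~Durieu and Y.~Wang. From infinite urn schemes to decompositions of self-similar Gaussian processes. \emph{Electron. J. Probab.} 21 (2016), paper 43.
\bibitem{Enriquez} N.~Enriquez. A simple construction of the fractional Brownian motion. \emph{Stochastic Process. Appl.} 109 (2004), 203--223.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
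\bibitem{Karlin} S.~Karlin. Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} 17 (1967), 373--401.
\bibitem{PSS} V.~Pilipauskait\.e, V.~Skorniakov and D.~Surgailis. Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes with infinite variance. arXiv:1901.05380.
\bibitem{PX} G.~Pisier and Q.~Xu. Random series in the real interpolation spaces between the spaces $v_p$. \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Math. 1267, Springer, 1987, 185--209.
\bibitem{Resnick} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.
\bibitem{ST} G.~Samorodnitsky and M.~S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{SWZ} Y.~Shen, Y.~Wang and N.~Zhang. An aggregated model for Karlin stable processes. arXiv:2107.03822, 2021.
\bibitem{Stout} W.~F. Stout. \emph{Almost Sure Convergence}. Academic Press, 1974.
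\end{thebibliography}
\end{document}
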